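# Approximating the Longest Common Increasing Subsequence in Linear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

The Longest Common Increasing Subsequence (LCIS) of two sequences of length $n$ can be computed exactly in quadratic time, and up to a factor $1+\epsilon$ in time $\tilde O_\epsilon(n^{3/2})$. To our knowledge, every polynomially faster algorithm known so far loses a polynomial factor.

We give a randomized algorithm that estimates the length of the LCIS up to a factor $2^{O((\log n)^{2/3}(\log\log n)^{1/3})}=n^{o(1)}$ in $O(n)$ time. The same bounds hold for weakly increasing subsequences. For $k$ sequences the time is $n^{k-1+o(1)}$.

The algorithm estimates longest chains under the dominance order in any fixed dimension. It repeatedly packs short chains into the cells of a hierarchical grid and discards the cells that it cannot fill. An LCIS instance can have too many matching pairs to process even after sampling, so the pruning starts on coarsely rounded positions and refines them gradually. A lemma on composing two chain covers shows that few candidates survive at each resolution unless a long solution exists.

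## 1 Introduction

Given integer sequences $A_1,A_2$ of length at most $n$, the LCIS problem asks for the length $L$ of a longest strictly increasing sequence that is a subsequence of both. It was introduced by Yang, Huang and Chao [YHC05], who solved it in $O(n^2)$ time. For a single sequence it becomes the Longest Increasing Subsequence problem (LIS). Without monotonicity it becomes the Longest Common Subsequence problem (LCS).

The quadratic bound has been improved by logarithmic factors [Dur20, AG20], and to $\tilde O(nL)$ [KBKK11]. Duraj, Künnemann and Polak [DKP19] showed that a strongly subquadratic exact algorithm would give exponential speedups for satisfiability, even for branching programs.

The same authors observed that approximation helps. Only $O(\epsilon L)$ symbols occur more than $n/(\epsilon L)$ times, and deleting them leaves $O(n^2/(\epsilon L))$ matching pairs. Balancing a dynamic program on these pairs against the $\tilde O(nL)$ algorithm gives a $(1+\epsilon)$-approximation in time $\tilde O(n^{3/2}/\sqrt\epsilon)$. They asked whether this running time can be improved.

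We know of no polynomial improvement even when the factor is relaxed from $1+\epsilon$ to $n^{o(1)}$. In near-linear time, running their algorithm on a random subset of the alphabet gives a factor of about $n^{1/3}$. For LCS, by contrast, an $n^{o(1)}$-approximation takes only linear time [Nos21, ANSS22]. This leaves the following question:

> *Can the LCIS be approximated to a sub-polynomial factor in the time it takes to read the input?*

### 1.1 Our contributions

We show that it can. We also treat LCWIS, the variant in which the subsequence only has to be non-decreasing. Throughout, symbols are integers of magnitude $n^{O(1)}$, and $\alpha(n)$ denotes a factor of the form
$$2^{O((\log n)^{2/3}(\log\log n)^{1/3})}.$$

**Theorem 1.1 (Main theorem).** *There is a randomized algorithm that, given two sequences of length at most $n$, runs in $O(n)$ time and approximates the length of their LCIS up to a factor $\alpha(n)$ with high probability. The same holds for LCWIS.*

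The running time is optimal, since distinguishing $L=0$ from $L=1$ requires reading $\Omega(n)$ symbols. The method also gives the following two results.

**Theorem 1.2 (Several sequences).** *For every fixed $k\ge2$, the lengths of the LCIS and the LCWIS of $k$ sequences can be approximated up to a factor $\alpha(n)$ in time $n^{k-1}\alpha(n)$, with high probability.*

**Theorem 1.3 (Sequences of vectors).** *Fix $k\ge1$. Suppose that a sequence of $n$ vectors in $[n^{O(1)}]^k$ has a subsequence of length at least $\lambda n$ that increases strictly in every coordinate. Given $\lambda$, a non-adaptive algorithm approximates the maximum length of such a subsequence up to a factor $\alpha(n)$ in time $\alpha(n)/\lambda$, with high probability.*

For $k=1$, Andoni, Nosatzki, Sinha and Stein [ANSS22] obtained a factor $(1/\lambda)^{o(1)}$ in time $n^{o(1)}/\lambda$. The new cases of Theorem 1.3 are $k\ge2$.

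**Technical contributions.** The proof has two main components.

- A *pruning procedure* for chains in any fixed dimension. It retains a long chain if one exists, and leaves a set that can be covered by few chains. Its outcome can be computed from a small sample.
- A *coarse-to-fine* use of this procedure on point sets that are too large to list. Here Lemma 6.3 converts a cover by weakly increasing chains into a cover by strictly increasing ones.

Our algorithms estimate the length and do not report a subsequence. They also do not settle the question of [DKP19] at its original accuracy.

**Open Question.** *Can the LCIS be approximated up to $1+\epsilon$, or up to any constant, in time $n^{3/2-\Omega(1)}$?*

Section 2 fixes notation and Section 3 outlines the proof. Section 4 derives the main theorem from a gap test for chains. Sections 5–7 construct this test, and Section 8 proves the extensions.

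### 1.2 Related work

Sublinear-time estimation of the LIS was developed in [SS17, RSSS19, MS21, NV21, ANSS22]. Nosatzki [Nos21] derived the linear-time LCS approximation from a block version of the algorithm of [ANSS22]. These results concern chains in the plane, whereas LCIS is a chain problem in three dimensions.

For accuracy $1+\epsilon$, Mao and Rubinstein [MR26] approximate LCS and edit distance in time $n^2/2^{\log^{\Omega(1)}n}$. The preprint [OAI26] gives an almost-linear scheme for edit distance. Neither imposes an order on the symbols. Das and Saha [DS21] approximate the LCS of several strings, with a factor that is polynomial when the solution is polynomially shorter than the strings.

Exact LCWIS faces the same quadratic barrier as LCIS [Pol18, DKP19]. The $n^{3/2}$ approximation above does not apply to it, because one frequent symbol may make up the entire solution.

## 2 Preliminaries

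**Points and chains.** Fix $k\ge1$ and put $d=k+1$. Let $N\ge n$ be a sufficiently large power of two, let $\ell=\log_2N$, and write $\langle m\rangle=\{0,\dots,m-1\}$. For points $x=(x_0,\dots,x_k)$ and $y$ we use two partial orders:

- the *strict* order: $x\prec y$ if $x_i<y_i$ for all $i\ge0$;
- the *loose* order: $x\lhd y$ if $x_0<y_0$ and $x_i\le y_i$ for all $i\ge1$.

One box precedes another in either order if all its points precede all points of the other. We write $L(P)$ for the size of a longest strict chain in a point set $P$.

**Product instances.** A set $P\subseteq\langle n\rangle\times\langle N\rangle^k$ is a *product instance* if, for every $\sigma\in\langle n\rangle$, its points with $x_0=\sigma$ form a product
$$\{\sigma\}\times F_1(\sigma)\times\dots\times F_k(\sigma).$$
We call this set *column* $\sigma$. The algorithm accesses $P$ only by asking whether a set $F_i(\sigma)$ meets a given interval, at a cost of $O(\ell)$ per question. Define
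$$W(P)=\sum_{\sigma\text{ nonempty}}\ \sum_{i=1}^k\ \prod_{i'\ne i}|F_{i'}(\sigma)|.$$
For $k=2$, the sizes of the two factors are added in $W(P)$, whereas they are multiplied in $|P|$.

**Standard tools.** Besides the Markov and Chernoff bounds, we use three facts.

- A finite partial order with no antichain of size greater than $\omega$ can be partitioned into at most $\omega$ chains [Dil50].
- In fixed dimension, range trees support insertions, deletions and finding a point in a query box in polylogarithmic time [WL85].
- A geometric random variable with rational parameter can be generated in expected polylogarithmic time [BF13]. Hence an independent random subset of an interval can be listed in expected time near-linear in its size.

**Other notation.** We work on a word RAM, and hidden constants may depend on $k$. The notation $\tilde O(\cdot)$ hides a factor $\ell^{O(1)}$, and $O^*(\cdot)$ hides a factor $2^{O(\ell^{2/3}(\log\ell)^{1/3})}$. High probability means $1-N^{-c}$ for any desired constant $c$.

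## 3 Technical overview

A common increasing subsequence is a strict chain of triples $(\sigma,i,j)$ with $A_1[i]=A_2[j]=\sigma$. These triples form a product instance with $W\le2n$. Given a guess $G$, we want to distinguish $L\ge G$ from $L\le G/n^{o(1)}$ while inspecting roughly a $1/G$ fraction of the columns.

There are two obstacles. First, the known sublinear algorithms are planar. Second, the inspected columns may be too large. In LCS, repeating a symbol gives a valid solution, so there are at most $2nL$ matches [Nos21]. In LCIS, an instance with $L$ equally frequent symbols has $n^2/L$ matches, and a $1/L$ fraction of them is still $n^2/L^2$. Overcoming only the first obstacle would give time about $\min\{nL,n^2/L^2\}$, which can be $n^{4/3}$.

**Pruning.** A long chain contains a regular tree of grid cells in which the children of each cell form a chain (Section 5). Give each cell a capacity proportional to its number of candidate points. Inside each cell, pack chains of $\kappa$ children until no more fit, and discard the children with capacity left over.

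The discarded children contain no chain of length $\kappa$, so each node of the tree loses fewer than $\kappa$ children. On the other hand, choosing packed chains at random from the top down produces a chain of points. The probability that it contains a given survivor is a telescoping product, of order $\kappa^H/|Q|$ up to a factor $2^H$. Here $H$ is the height of the tree and $Q$ is the candidate set. Thus about $|Q|/\kappa^H$ chains cover the survivors. If $L\ll\kappa^H$, the candidate set shrinks.

**Refinement.** We begin with positions rounded so coarsely that each column has at most one point. We then alternate pruning with refinement. Rounding turns strict chains into loose ones, so pruning now produces a cover by loose chains. These can be long even when $L$ is small.

There is, however, a second cover: the diagonals of the columns, of which there are at most $W$. A step along a diagonal increases every position, and a step along a loose chain increases the symbol. Composing the two steps gives a cover by strict chains. Consequently, when $L\ll G$, the number of candidates stays near $GW$ at every resolution. A $1/G$ fraction of them has size near $W$.

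**Sampling.** Capacities are computed from a random subtree of the columns. Each packed chain meets $\kappa$ different column intervals, which gives the concentration we need even if column sizes are very uneven. A dependency path leaves the sampled subtrees at most once per round. We choose the number of rounds much smaller than $H$, so few columns are ever needed.

**Earlier techniques.** Covering candidates by greedily extracted chains is due to Rubinstein, Seddighin, Song and Sun [RSSS19]. We use two further ideas from [ANSS22]. One is that such a cover either certifies a long chain or leads to a sparser instance. The other is to share a tree of samples among recursive calls, as in their Precision-Tree, which builds on [AKO10]. Recursions that either descend a scale or go back a round appear in [SS17, OAI26]. All the statements we need from these techniques are proved below.

## 4 Main Algorithm for Estimating LCIS

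The following gap test is proved in Sections 5–7.

**Theorem 4.1 (Gap test).** *There are a factor $\Gamma=O^*(1)$ and a randomized algorithm with the following guarantee. The input is a product instance $P$, a number $G\in[1,n]$, and a number $U\ge\min\{W(P),|P|/G\}$. The algorithm runs in time $O^*(n/G+U)$. With high probability it accepts if $L(P)\ge G$, and rejects if $L(P)\le G/\Gamma$.*

**Corollary 4.2.** *Given $L_0\in[1,n]$ and $U\ge\min\{W(P),|P|/L_0\}$, one can compute a number $\widehat L$ in time $O^*(n/L_0+U)$ such that, with high probability, $\widehat L\le L(P)$. If $L(P)\ge L_0$, then also $\widehat L\ge L(P)/(2\Gamma)$ with high probability.*

*Proof.* Run the test for $G=L_0,2L_0,4L_0,\dots$ up to $n$. Return $G/\Gamma$ for the largest accepted $G$, or $0$ if none is accepted. With high probability, every accepted guess satisfies $G/\Gamma<L(P)$, and the largest guess not exceeding $L(P)$ is accepted. ∎

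**Proof of Theorem 1.1.** Radix sort determines in $O(n)$ time whether the sequences share a symbol. If they do not, return $0$. Otherwise we first give algorithms with running time $O^*(n)$. Take $N=\Theta(n)$, and store the occurrences of each symbol in sorted arrays.

*LCIS.* Use one column for each distinct symbol of $A_1$, in increasing order. Let $F_r(\sigma)$ be the set of occurrences of that symbol in $A_r$. Strict chains correspond to common increasing subsequences, and $W(P)\le2n$. Apply Corollary 4.2 with $L_0=1$ and $U=2n$.

*LCWIS.* Use one column for each position $i$ of $A_1$, ordered lexicographically by $(A_1[i],i)$. For this column let $F_1=\{i\}$, and let $F_2$ be the set of occurrences of $A_1[i]$ in $A_2$. Strict chains now correspond to common non-decreasing subsequences.

Let $f_r(a)$ be the frequency of symbol $a$ in $A_r$. Repeating $a$ is a solution, so $\min_r f_r(a)\le L$. As in [Nos21], this gives
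$$|P|=\sum_a f_1(a)f_2(a)\le L\sum_a\big(f_1(a)+f_2(a)\big)\le2nL.$$
Apply Corollary 4.2 with $L_0=\max\{1,|P|/(2n)\}$ and $U=2n$.

*Linear time.* We remove the overhead by subsampling, also as in [Nos21]. There is a power of two $B=O^*(1)$ such that both algorithms above take time $O(Bn')$ on sequences of any length $n'\le N$. Keep each position of each input sequence independently with probability $1/B$. With high probability the resulting sequences have length $O(n/B)$, and we abort otherwise. Run the algorithm on them, and return the maximum of its answer and $1$.

Subsampling cannot increase the optimum. Each of the $L$ matched pairs of an optimal solution survives independently with probability $B^{-2}$. If $L\ge B^2\ell^2$, then at least $L/(2B^2)$ pairs survive with high probability, and the answer is at least $L/(4B^2\Gamma)$. If $L<B^2\ell^2$, the answer $1$ is already an $O^*(1)$-approximation. ∎

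## 5 Chain Trees

A *shape* of height $H$ is a sequence $w=(w_0,\dots,w_H)$ of vectors in $\{1,2,4,\dots,N\}^d$. It is non-increasing in every coordinate, with $w_0=(N,\dots,N)$ and $w_H=(1,\dots,1)$. There are at most $(\ell+1)^{dH}$ shapes.

The *level-$j$ cells* are the boxes of the grid on $\langle N\rangle^d$ with side lengths $w_j$. The *children* of a level-$j$ cell are the level-$(j+1)$ cells inside it. The unique level-$0$ cell is the *root*.

A level-$H$ cell *carries a $K$-tree* if its only point belongs to $P$. A cell at a smaller level carries a $K$-tree if it has $K$ children that form a strict chain and each carry a $K$-tree.

**Lemma 5.1.** *Let $C=6\cdot2^d(\ell+1)^d$. If $L(P)\ge(CK)^H$, then for some shape the root carries a $K$-tree.*

*Proof.* For $j=H,\dots,0$, we construct $w_j$ and a strict chain of $r_j\ge(CK)^j$ level-$j$ cells that carry $K$-trees. For $j=H$, take a longest chain of $P$.

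Given the chain for $j\ge1$, split it into consecutive groups of $2^dK$ cells and discard the remainder. There are at least $r_j/(2^{d+1}K)$ groups. The *span* of a group in coordinate $i$ is the smallest integer interval containing its projection. Let $v_i$ be the smallest power of two that is at least the size of this span. Then $w_{j,i}\le v_i\le N$, and the span has more than $v_i/2$ elements.

Keep the groups with the most frequent vector $v$, which are at least a $(\ell+1)^{-d}$ fraction. Set $w_{j-1}=v$. Each kept group meets at most $2^d$ cells of the new grid. By the nesting of dyadic intervals, one of these cells contains $K$ members of the group. Choose such a cell for each group. It carries a $K$-tree.

Finally, retain every third kept group. In each coordinate, the spans of different groups are disjoint and ordered. The spans of two retained groups are therefore separated by more than $v_i$ integers, so no grid interval of length $v_i$ meets both. Their chosen cells thus form a strict chain, of length at least $r_j/(CK)$.

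At level $0$ at least one cell remains. Enlarging it to $\langle N\rangle^d$ preserves its $K$-tree. ∎

The $K$ children of a cell in the tree have disjoint projections on coordinate $0$. Hence the shape in Lemma 5.1 satisfies
$$w_{j,0}\ge K^{H-j}\qquad\text{for all }j.\tag{1}$$
We call shapes satisfying (1) *admissible*.

## 6 The Pruning Procedure

Here we define and analyze the procedure on the entire instance. Section 7 computes its answer while examining only a small part.

### 6.1 Algorithm description

**Parameters.** Set
$$T=\lceil(\ell/\log\ell)^{1/3}\rceil,\qquad R=2T,\qquad H=T^2,\qquad b=2^{\lceil\ell/T\rceil},\qquad \mu=8(2d+3)\ell,$$
$$\kappa=\Big\lfloor\frac{G^{1/H}}{2RC}\Big\rfloor,\qquad K=2R\kappa.$$
The quantities $b$, $N^{1/T}$ and $\ell^{O(H)}$ are all $O^*(1)$, and $(CK)^H\le G$.

Until the proof of Theorem 4.1, assume that $\kappa\ge(R+1)\mu$. Put $p=\mu/\kappa$. Since $\kappa\ge1$,
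$$\kappa^H\ge G/(4RC)^H.\tag{2}$$

**Rounding.** Fix an admissible shape. For $t=0,\dots,R$, put $\beta_t=b^{\max\{T-t,0\}}$ and
$$\varphi_t(x)=\big(x_0,\lfloor x_1/\beta_t\rfloor,\dots,\lfloor x_k/\beta_t\rfloor\big).$$
The set $\varphi_0(P)$ has at most one point per column, and $\varphi_t$ is the identity for $t\ge T$. Every strict chain of $\varphi_t(P)$ lifts to a strict chain of $P$.

The cells *of round $t$* are the images of the cells under $\varphi_t$. They again form nested grids, with side lengths $w_{j,0}$ in coordinate $0$ and $\max\{1,w_{j,i}/\beta_t\}$ in coordinate $i\ge1$.

Let $<_t$ be the loose order for $t<T$ and the strict order for $t\ge T$. If two original cells satisfy $c\prec c'$, then $\varphi_t(c)<_t\varphi_t(c')$.

**The column tree.** The projections of the level-$j$ cells on coordinate $0$ are the level-$j$ nodes of the *column tree*. We omit nodes disjoint from $\langle n\rangle$. This tree is the same in all rounds, and its leaves are the columns. A cell *lies over* its projection.

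**Algorithm PRUNE.** Start with $Q_0=\varphi_0(P)$. For $t=0,\dots,R$, perform the following steps on the cells of round $t$.

1. **Mark.** Mark each non-root node of the column tree independently with probability $p$, using fresh randomness. A cell is marked if it lies over a marked node.
2. **Count.** For a level-$H$ cell $\{x\}$, let $m_t(\{x\})=1$ if $x\in Q_t$, and $0$ otherwise. For every other cell $c$, let $m_t(c)$ be the sum of $m_t(c')$ over its marked children $c'$. If $t=R$, stop, and accept exactly when $m_R(\mathrm{root})>0$.
3. **Pack.** For each cell $c$ of level less than $H$, choose an inclusion-maximal multiset of $<_t$-chains. Each chain consists of exactly $\kappa$ children of $c$, and each child $c'$ may appear in at most $m_t(c')$ chains. Unmarked children take part as well. A child is *saturated* if it appears in exactly $m_t(c')$ chains. In particular, children of count zero are saturated.
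4. **Discard.** Let $S_t$ consist of the points of $Q_t$ whose cells at levels $1,\dots,H$ are all saturated.
5. **Refine.** Let $Q_{t+1}=\{\varphi_{t+1}(x):x\in P,\ \varphi_t(x)\in S_t\}$.

Step 3 uses the deterministic procedure of Lemma 7.1. Its output depends only on the children of positive count and their counts. The number of distinct chains it uses is at most the number of those children.

Note that $|Q_{t+1}|\le b^k|S_t|$ for $t<T$, and $Q_{t+1}=S_t$ for $t\ge T$.

### 6.2 Analysis

#### 6.2.1 Long chains survive

**Lemma 6.1.** *If the root carries a $K$-tree, then PRUNE accepts with probability at least $1-He^{-\mu}$.*

*Proof.* We show by induction on $t$ that the given tree contains a $(K-t\kappa)$-tree whose leaves $x$ all satisfy $\varphi_t(x)\in Q_t$. This holds for $t=0$.

Consider an internal node $c$ of the tree for round $t$. The images of its children form a $<_t$-chain of children of $\varphi_t(c)$. Fewer than $\kappa$ of these images are unsaturated, since otherwise another chain could be added to the packing. Delete exactly $\kappa$ children of each internal node, including all those with unsaturated images. Every remaining leaf $x$ has $\varphi_t(x)\in S_t$, and hence $\varphi_{t+1}(x)\in Q_{t+1}$.

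At $t=R$ the tree has arity $R\kappa\ge\kappa$, and it is independent of the marks of round $R$. Walk down from its root, always moving to a marked child. Siblings lie over distinct nodes of the column tree, so each step fails with probability at most $(1-p)^\kappa\le e^{-\mu}$. If the walk reaches a leaf, then $m_R(\mathrm{root})\ge1$. ∎

#### 6.2.2 Covering the survivors

Call a round $t<R$ *good* if every chain in every packing of that round has at least $\mu/2$ marked cells.

**Lemma 6.2.** *Each round $t<R$ is good with probability at least $1-N^{-d-2}$. In a good round, $S_t$ can be partitioned into at most*
$$\omega_t:=(2/\mu)^H\,m_t(\mathrm{root})$$
*chains of the order $<_t$.*

*Proof.* Fix $j<H$. Condition on $Q_t$ and on the round-$t$ marks at levels $j+2,\dots,H$. This determines the counts at level $j+1$, and thus the packings of all level-$j$ cells. Together these contain at most $N^d$ distinct chains.

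Each chain lies over $\kappa$ distinct level-$(j+1)$ nodes, whose marks are still independent. By the Chernoff bound, it has fewer than $\mu/2$ marked cells with probability at most $e^{-\mu/8}\le N^{-2d-3}$. A union bound over the chains and the $H\le N$ levels proves the first claim.

Now fix a good round, and drop the subscript $t$ from $m_t$. Let $z(c)$ be the number of chains packed in $c$, counted with multiplicity. Counting appearances of marked children gives
$$m(c)=\sum_{c'\text{ marked child of }c}m(c')\ \ge\ \frac\mu2\,z(c).\tag{3}$$

Consider the following random selection. Select the root. In every selected cell $c$ with $z(c)>0$, choose one of its $z(c)$ chains uniformly and select the cells of that chain. The selected level-$H$ cells form a $<_t$-chain of points.

Let $x\in S_t$, and let $c_0\supseteq\dots\supseteq c_H=\{x\}$ be its cells. We have $m(c_H)=1$. If $m(c_{j+1})>0$, then saturation gives $z(c_j)\ge m(c_{j+1})>0$, and (3) gives $m(c_j)>0$. So all these quantities are positive. By saturation and (3),
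$$\Pr[x\text{ is selected}]=\prod_{j=0}^{H-1}\frac{m(c_{j+1})}{z(c_j)}\ \ge\ \prod_{j=0}^{H-1}\frac\mu2\cdot\frac{m(c_{j+1})}{m(c_j)}=\frac1{\omega_t}.$$
An antichain contains at most one selected point, so every antichain of $S_t$ has size at most $\omega_t$. Dilworth's theorem completes the proof. ∎

#### 6.2.3 From loose chains to strict chains

**Lemma 6.3.** *If $S\subseteq\varphi_t(P)$ can be partitioned into at most $\omega$ loose chains, then it can be partitioned into at most $\omega+W(P)$ strict chains. In particular,*
$$|S|\le L(P)\,\big(\omega+W(P)\big).$$

*Proof.* Let $f$ map each point of $S$ to its successor in its loose chain. This partial map is injective, and is undefined on at most $\omega$ points.

Each nonempty column of $\varphi_t(P)$ is a product of sets of sizes $s_i\le|F_i(\sigma)|$. Number the elements of each set in increasing order. Partition the column into *diagonals*: maximal sequences in which each step adds $1$ to all $k$ indices. A diagonal begins at a point with some index equal to $1$, so the column has at most $\sum_i\prod_{i'\ne i}s_{i'}$ diagonals. Over all columns there are at most $W(P)$.

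Let $g$ map each point of $S$ to the next point of $S$ on its diagonal. This partial map is injective, and is undefined on at most $W(P)$ points.

The composition $\psi=f\circ g$ is injective. Since $g$ is injective, $\psi$ is undefined on at most $W(P)+\omega$ points. The map $g$ fixes coordinate $0$ and strictly increases the others. The map $f$ strictly increases coordinate $0$ and does not decrease the others. Thus $x\prec\psi(x)$ whenever $\psi(x)$ is defined.

The maximal paths of $\psi$ therefore partition $S$ into strict chains, one for each point at which $\psi$ is undefined. Each of them lifts to $P$, and so has at most $L(P)$ points. ∎

#### 6.2.4 The number of candidates

Write $a_t=\mathbb E|Q_t|$, and set $\Gamma_0=(8RC)^Hb^{d+1}=O^*(1)$.

**Lemma 6.4.** *Suppose that $L(P)\le G/\Gamma_0$. Then PRUNE accepts with probability at most $2/N$, and for all $t$,*
$$a_t\le\min\{|P|,\ 4b^kG\,W(P)\}.$$

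*Proof.* Write $L=L(P)$ and $W=W(P)$. We may assume that $P$ is nonempty, so $W\ge1$. The bound $a_t\le|P|$ holds because $Q_t\subseteq\varphi_t(P)$.

The marks of round $t$ are independent of $Q_t$. Hence $\mathbb E\,m_t(\mathrm{root})=p^Ha_t$ and $\mathbb E\,\omega_t=(2/\kappa)^Ha_t$. By (2),
$$\theta:=L\,(2/\kappa)^H\le b^{-(d+1)}.$$
Since $|S_t|\le N^d$, the event that round $t$ is not good contributes at most $N^{-2}$ to $\mathbb E|S_t|$.

For $t<T$, Lemmas 6.2 and 6.3 give
$$a_{t+1}\le b^k\big(\theta a_t+LW+N^{-2}\big)\le\tfrac12a_t+2b^kGW.$$
The number $a_0$ of nonempty columns is at most $W$. By induction, $a_t\le4b^kGW$ for $t\le T$. Later rounds only remove points, so the bound persists.

For $T\le t<R$, the chains in Lemma 6.2 are strict. Thus $a_{t+1}\le\theta a_t+N^{-2}$. Using $b^T\ge N$, we obtain
$$a_R\le\theta^TN^d+TN^{-2}\le2/N.$$
Acceptance requires $Q_R\ne\emptyset$, so Markov's inequality finishes the proof. ∎

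## 7 Implementing the Gap Test: Proof of Theorem 4.1

### 7.1 Computing a packing

The packing is found by a depth-first search of the kind used for blocking flows [Din70].

**Lemma 7.1.** *Given $r$ cells with positive integer capacities, a maximal packing of $\kappa$-chains in either order can be computed deterministically in time $\tilde O(\kappa r)$. It consists of at most $r$ distinct chains, listed with their multiplicities.*

*Proof.* Maintain sets $E_1,\dots,E_\kappa$, each initially containing all the cells. Store each set in a range tree keyed by the minimum corners of the cells. Finding a member that follows a given cell is then one range query.

Maintain also a stack $c_1<\dots<c_i$ with $c_h\in E_h$ for each $h$. Repeat the following.

- If the stack is empty, push a member of $E_1$. Stop if there is none.
- If $0<i<\kappa$, push a member of $E_{i+1}$ that follows $c_i$. If there is none, pop $c_i$ and delete it from $E_i$.
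- If $i=\kappa$, add the stack to the packing, with multiplicity equal to its smallest remaining capacity. Delete the newly saturated cells from all the sets, and empty the stack.

The invariant is that every cell starting a chain of $\kappa-i+1$ unsaturated cells belongs to $E_i$. Deleting saturated cells preserves it. So does the deletion in the second case: if $c_i$ started such a chain, its second cell would belong to $E_{i+1}$. When $E_1$ is empty, the packing is therefore maximal.

Each added chain saturates a new cell, so at most $r$ chains are added. Every push is charged either to a deletion or to a position in an added chain. Hence there are $O(\kappa r)$ operations. ∎

### 7.2 Evaluating only the necessary columns

**Lemma 7.2.** *The answer of PRUNE can be computed in expected time*
$$O^*\big((n+\max_t a_t)/G\big).$$
*The set of columns accessed depends only on the marks.*

*Proof.* For a node $I$ of the column tree, let $\mathrm{reach}_t(I)$ be the set of leaves reached by descending from $I$ through nodes marked in round $t$. The node $I$ itself need not be marked, and a leaf reaches itself. If a cell $c$ lies over $I$, then $m_t(c)$ is the number of points of $Q_t\cap c$ whose column is in $\mathrm{reach}_t(I)$.

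**The necessary columns.** Put $D_R=\mathrm{reach}_R(\mathrm{root})$. For $t<R$, call a node *active in round $t$* if it is a proper ancestor of a column in $D_{t+1}$. Let $D_t$ be the union of $\mathrm{reach}_t(I')$ over all children $I'$ of active nodes. Then $D_{t+1}\subseteq D_t$.

First compute $D_R,\dots,D_0$ by traversing the tree. The marked children of a node in a given round are generated when first needed, using geometric variables, and are then stored.

Next compute the restriction of $Q_t$ to $D_t$, for $t=0,\dots,R$. For $t=0$, this only requires testing which columns of $D_0$ are nonempty. Suppose the restriction is known for round $t<R$.

1. For each active node $I$, group by cell the points in the sets $\mathrm{reach}_t(I')$, where $I'$ ranges over the children of $I$. For every cell over $I$, this yields all its children of positive count, with their counts.
2. Apply Lemma 7.1 to these lists. The resulting packings determine $S_t$ on $D_{t+1}$.
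3. Refine each surviving point. In each coordinate, list the nonempty sub-blocks of its block by binary search, and take the product of these lists. This costs $\tilde O(1)$ per point produced.

The restriction of $Q_R$ to $D_R$ determines the answer. A point takes part in the grouping for at most $H$ active nodes. The cost of round $t$ is therefore $\tilde O(\kappa)$ per point of $Q_t$ in a column of $D_t$, plus $\tilde O(1)$ per visited tree node.

**The probability of a visit.** Call a node *sampled* if it is marked in at least one round. Distinct nodes are sampled independently, each with probability at most
$$q:=(R+1)p\in[1/\kappa,\,1].$$

The path from the root to a node visited while computing $D_t$ contains at most $R-t$ unsampled non-root nodes. For $t=R$ this is immediate. For $t<R$, such a path follows the path to a column of $D_{t+1}$, takes at most one arbitrary step, and then follows marked nodes. The claim follows by downward induction.

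A fixed level-$j$ node is thus visited with probability at most $2^Hq^{j-R}$. This bound is trivial when $j\le R$. By (1), there are at most $nK^{j-H}+1\le nq^{H-j}+1$ nodes at level $j$. The expected number of visited nodes is therefore at most
$$(H+1)\,2^Hq^{-R}\,(nq^H+1).$$

**The number of points processed.** The set $D_t$ depends only on the marks of rounds $t,\dots,R$. The set $Q_t$ depends only on those of rounds $0,\dots,t-1$. They are independent, so the expected number of points of $Q_t$ in columns of $D_t$ is at most $2^Hq^{H-R}a_t$.

Summing over the rounds, the expected time is
$$\tilde O\Big(2^H\kappa q^{-R}\,\big(1+q^H(n+\max_ta_t)\big)\Big).$$
Here $\kappa q^{-R}\le\kappa^{R+1}\le N^{(R+1)/H}\le N^{3/T}=O^*(1)$. By (2), $q^H\le\ell^{O(H)}/G=O^*(1/G)$. Since $G\le n$, the lemma follows. ∎

### 7.3 Completing the proof

**Proof of Theorem 4.1.** Set
$$\Gamma=\max\big\{\Gamma_0,\ (2RC(R+1)\mu)^H\big\}=O^*(1).$$

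If $\kappa<(R+1)\mu$, then $G<\Gamma$. In this case rejection is required only when $P$ is empty. Scan the columns, and accept if one is nonempty. This takes time $\tilde O(n)=O^*(n/G)$.

Otherwise, run PRUNE for each admissible shape. There are at most $s=(\ell+1)^{dH}=O^*(1)$ of them. If $L(P)\le G/\Gamma$, Lemma 6.4 gives $a_t\le4b^kGU$. By Lemma 7.2, each run then has expected time at most a known bound $\tau=O^*(n/G+U)$. Interrupt any run that exceeds $20s\tau$ steps. Accept if some run accepts or is interrupted. The total time is $O^*(n/G+U)$ on every input.

Suppose that $L(P)\ge G$. Since $G\ge(CK)^H$, Lemma 5.1 supplies an admissible shape whose root carries a $K$-tree. By Lemma 6.1, its run accepts or is interrupted with probability at least $9/10$.

Suppose that $L(P)\le G/\Gamma$. Each run is interrupted with probability at most $1/(20s)$, and accepts with probability at most $2/N$. The test accepts with probability at most $1/20+2s/N\le1/10$.

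Taking the majority of $O(\ell)$ independent repetitions gives high probability. ∎

## 8 Extensions: Proof of Theorems 1.2 and 1.3

**Proof of Theorem 1.2.** Use the constructions of Section 4, with one factor $F_r$ for each sequence. Let $f_r(a)$ be the frequency of symbol $a$ in $A_r$. Then
$$\sum_a\sum_{r=1}^k\prod_{r'\ne r}f_{r'}(a)\le kn^{k-1}.$$

For LCIS, this bounds $W(P)$. Apply Corollary 4.2 with $L_0=1$ and $U=kn^{k-1}$.

For LCWIS, we have $\min_rf_r(a)\le L$ for every $a$. Hence
$$|P|=\sum_a\prod_rf_r(a)\le L\cdot kn^{k-1}.$$
Apply Corollary 4.2 with $U=kn^{k-1}$ and $L_0=\max\{1,|P|/U\}$. In both cases the algorithm returns $0$ with high probability if $P$ is empty. ∎

**Proof of Theorem 1.3.** Let column $i$ consist of the single point $(i,y_i)$, where $y_i$ is the $i$-th vector. This is a product instance with $|P|=n$ and $N=n^{O(1)}$. Apply Corollary 4.2 with $L_0=\max\{1,\lambda n\}$ and $U=n/L_0$. The running time is $O^*(1/\lambda)$.

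By Lemma 7.2, the columns needed by each run can be generated before any vector is read. A run interrupted during this generation reads nothing. The scan used for small guesses reads every column. Hence the algorithm is non-adaptive. ∎
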